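\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\title{The mod $p$ cohomology of $SL_2(\mathbb{Z}/p^n)$ and of other congruence quotients.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that, if $G$ is a split reductive group, $p>\dim G+1$ and $n\geq 2$, then the mod $p$ cohomology ring of the finite group $G(\mathbb{Z}/p^n)$ is the continuous cohomology of $G(\mathbb{Z}_p)$ with coefficients in the polynomial functions on the Lie algebra. In particular, the ring does not depend on $n$. We use this to compute the cohomology of $GL_m(\mathbb{Z}/p^n)$ in degrees less than $2(p-m)$, for $p>m^2+1$. We then determine the mod $p$ cohomology groups of $SL_2(\mathbb{Z}/p^n)$, $PGL_2(\mathbb{Z}/p^n)$ and $GL_2(\mathbb{Z}/p^n)$ in all degrees, for every odd prime $p$ and every $n\geq 2$.
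\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

The mod $p$ cohomology of $SL_2(\Z/p)$ is easy to compute, because its Sylow $p$-subgroup is cyclic. For $n\geq 2$ the group $SL_2(\Z/p^n)$ contains an elementary abelian $p$-group of rank three, and as far as I know its cohomology has not been determined. Low-degree homology of linear groups over $\Z/p^2$ was computed by Evens and Friedlander~\cite{EF}, and the Schur multiplier of $SL_2(\Z/p^n)$ by Beyl~\cite{Beyl}. Browder and Pakianathan~\cite{BP} and Weigel~\cite{Weigel} computed the cohomology of a class of $p$-groups which includes the kernel of reduction modulo $p$. Symonds' finiteness theorem~\cite{Symonds} implies that the Sylow $p$-subgroups have only finitely many cohomology rings as $n$ varies. The closest work is that of Meyer~\cite{Meyer}, who showed for odd $p$ that a Lyndon-Hochschild-Serre $E_2$-term for the Sylow subgroups of $SL_2(\Z/p^n)$ and $GL_2(\Z/p^n)$ is independent of $n>1$, and who described the stable elements in terms of fusion systems.

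In this paper we compute these cohomology groups for all odd $p$. The method is to replace the finite group by a $p$-adic Lie group of finite cohomological dimension, at the cost of enlarging the coefficients, and then to use the Lie algebra associated to a filtration of that $p$-adic group. The first step works in every rank. We show (Theorem~\ref{main} and Corollary~\ref{schemes}) that, for $G$ split reductive with Lie algebra $\g$ over $\Fp$, and for $p>\dim G+1$ and $n\geq 2$, there is an isomorphism of graded rings
\[ H^*(G(\Z/p^n);\Fp)\cong \bigoplus_{j\geq 0}H^{*-2j}(G(\Z_p);S^j\g^*).\]
The same holds for congruence quotients of Morava stabilizer groups. For $GL_m$ we evaluate the right-hand side in degrees less than $2(p-m)$ (Theorem~\ref{GLm}). Together with a theorem of Dotto and Le Hung~\cite{DL}, this gives an exterior algebra on classes of degrees $1,3,\dots,2m-1$ tensored with a polynomial algebra on classes of degrees $2,4,\dots,2m$. That is the shape of Quillen's answer~\cite{Quillen} for general linear groups of finite fields \emph{away} from the characteristic.

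In rank one we evaluate the right-hand side completely (Theorem~\ref{rank one}). For $p\geq 5$ and $n\geq 2$, the Poincar\'e series of $H^*(SL_2(\Z/p^n);\Fp)$ is
\[ \frac{1+t}{(1-t^4)(1-t^{2p+2})}\left( f_0+f_1\frac{t^{p-1}}{1-t^{p-1}}+f_2\frac{t^{p(p-1)}}{1-t^{p(p-1)}}\right),\]
where
\begin{equation}\label{fs}
\begin{aligned}
f_0&=1-t+t^2+2t^{2p+1}+t^{2p+3}-t^{2p+4}+t^{4p+2},\\
f_1&=(1-t^4)(t^{-1}+t^{2p}),\\
f_2&=(1+t^{2p})(1+t^{2p+2})+t^{2p-1}(1+t^2)^2.
\end{aligned}
\end{equation}
When $p=5$, for example, the series begins
\[ 1+2t^3+2t^4+2t^7+2t^8+4t^{11}+5t^{12}+\cdots .\]
The prime $3$ requires a separate argument, given in Theorem~\ref{three}; there we determine the cohomology groups but not the products. We do not treat $p=2$. The last section draws consequences for integral homology and for Morava stabilizer groups. For instance, when $p\geq 5$, the first even degree in which $H_*(SL_2(\Z/p^n);\Z)$ has $p$-torsion is $2p+2$.

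\begin{conventions}\leavevmode
\begin{itemize}
\item The prime $p$ is odd, $k=\Fp$, and tensor products are over $k$.
\item Cohomology of a profinite group is continuous cohomology. Omitted coefficients are $k$.
\item For a vector space $V$, we write $\Lambda V$ for its exterior algebra and $SV=\bigoplus_j S^jV$ for its symmetric algebra. Thus $S^jV$ is a quotient of $V^{\otimes j}$.
\item Complexes are graded cohomologically unless indexed by subscripts, and $V[-i]$ is $V$ placed in degree $i$.
\item $E_{ab}$ denotes a matrix unit.
\end{itemize}
\end{conventions}

\section{Review of uniform groups and of Lazard's spectral sequence.}

Let $\Gamma$ be a profinite group, and let $K$ be an open normal subgroup which is a uniform pro-$p$ group of dimension $d$. We use the following facts from chapters 2--4 of~\cite{DDMS}. The subgroups $K^{p^a}$ are uniform and normal in $\Gamma$. Each $Z_a=K^{p^a}/K^{p^{a+1}}$ is elementary abelian of rank $d$, with trivial action of $K$. Raising to the $p$th power induces $\Gamma$-equivariant isomorphisms $Z_a\cong Z_{a+1}$. Put
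\[ Q=\Gamma/K,\qquad N_a=K/K^{p^a},\qquad \Gamma_a=\Gamma/K^{p^a},\qquad V=H^1(K)=Z_0^*.\]
Each $Z_a^*$ is then isomorphic to $V$ as a $kQ$-module.

\begin{theorem}[Lazard~\cite{Lazard}, Serre~\cite{Serre}]\label{LS}
The ring $H^*(K)$ is $\Lambda V$. If $\Gamma$ has no element of order $p$, then its $p$-cohomological dimension is $d$.
\end{theorem}

The next result is due to Browder-Pakianathan~\cite{BP} and Weigel~\cite{Weigel}. We include a proof because we need a particular choice of polynomial generators.

\begin{prop}\label{kernel}
Let $a\geq 1$, and let $\tau_a\colon Z_a^*\to H^2(N_a)$ be the class of the central extension $N_{a+1}\to N_a$. Then $V=H^1(N_a)$ and $\tau_a$ define a $Q$-equivariant isomorphism of rings $\Lambda V\otimes S(Z_a^*)\cong H^*(N_a)$.
\end{prop}
\begin{proof}
Equivariance is clear. The group $N_1$ is elementary abelian. Given a nonzero $f\in Z_1^*$, choose $g\in K$ with $f(g^p)\neq 0$. Then $\tau_1(f)$ has nonzero restriction to the subgroup of $N_1$ generated by $g$, whereas $\Lambda^2V$ restricts to zero. Hence $\tau_1$ embeds $Z_1^*$ as a complement to $\Lambda^2V$ in $H^2(N_1)$, which proves the case $a=1$.

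Assume the result for $a$. The case just proved, applied to $K^{p^a}$, gives $H^*(Z_a)=\Lambda(Z_a^*)\otimes S(Z_{a+1}^*)$, where the polynomial generators are restrictions of the classes $\tau_{a+1}(f)$. So the spectral sequence of $Z_a\to N_{a+1}\to N_a$ has
\[ E_2=\Lambda V\otimes S(Z_a^*)\otimes\Lambda(Z_a^*)\otimes S(Z_{a+1}^*).\]
The outer factors consist of permanent cycles, and $d_2$ is the Koszul differential on the two inner factors. Therefore $E_3=E_\infty=\Lambda V\otimes S(Z_{a+1}^*)$.
\end{proof}

Now let $J$ be the set of $m\times m$ matrices over $\Z_p$ which are strictly upper triangular modulo $p$. The group $I_1=1+J$ is a Sylow pro-$p$ subgroup of $GL_m(\Z_p)$, and it is filtered by the subgroups $1+J^i$. Let
\[ \mathfrak{l}=\bigoplus_{i=1}^m J^i/J^{i+1},\]
with the commutator bracket, brackets of degree greater than $m$ being zero. This is the split form of the Lie algebra $L(m,m)$ of section~6.3 of~\cite{Ravenel}. It has a basis consisting of the $E_{ab}$ with $a<b$ and the $pE_{ab}$ with $a\geq b$. Thus
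\[ \mathfrak{l}=\n\ltimes\mathfrak{a},\]
where $\n\subset\mathfrak{gl}_m(k)$ is the strictly upper triangular subalgebra and $\mathfrak{a}=\mathfrak{gl}_m(k)/\n$ is an abelian ideal.

\begin{theorem}\label{lazard ss}
Suppose $p>m+1$. Let $M$ be a finite-dimensional continuous $k$-representation of $I_1$, with a finite decreasing filtration such that $(g-1)F^rM\subseteq F^{r+i}M$ for $g\in 1+J^i$. Then there is a convergent spectral sequence
\[ E_1=H^*(\mathfrak{l};\gr M)\Rightarrow H^*(I_1;M),\]
natural for filtration-preserving automorphisms of the pair $(I_1,M)$. The same holds for $I_1\cap SL_m(\Z_p)$ and the trace zero subalgebra of $\mathfrak{l}$.
\end{theorem}

Indeed, the filtration, with degrees divided by $m$, is a $p$-valuation~\cite[III.3.2.7]{Lazard}, and the associated graded ring of $k[[I_1]]$ is the enveloping algebra of $\mathfrak{l}$. The spectral sequence is that of~\cite[Theorem~5.5]{Sorensen}.

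\section{Passage to finite quotients.}

In this section we keep the notation $\Gamma,K,Q,V$, we fix $a\geq 1$, and we assume that
\begin{equation}\label{hyp}
\Gamma\text{ has no element of order }p,\qquad\text{and}\qquad p>d+1.
\end{equation}

Let $\mathcal{D}$ be the derived category of $kQ$-modules, with the tensor product over $k$. It is the homotopy category of the symmetric monoidal $\infty$-category of complexes of $k$-vector spaces with $Q$-action. Let $A$ and $C$ be the derived invariants of the trivial module $k$ under $N_a\subseteq\Gamma_a$ and under $K\subseteq\Gamma$, respectively. Concretely, $A$ is the cochain complex of the $Q$-space $E\Gamma_a/N_a$, and $C$ is the colimit of these complexes as $a$ tends to infinity. Both are $E_\infty$-algebras with $Q$-action, and inflation is a map $\pi\colon A\to C$ of such algebras. For a $kQ$-module $M$ we have
\begin{equation}\label{hyper}
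H^*(Q;A\otimes M)=H^*(\Gamma_a;M),\qquad H^*(Q;C\otimes M)=H^*(\Gamma;M),
\end{equation}
compatibly with products. By a \emph{ring map} we will mean only a map of commutative monoids in $\mathcal{D}$.

The first lemma uses the symmetrization argument of Deligne and Illusie~\cite{DI}.

\begin{lemma}\label{section}
There is a ring map $\sigma\colon C\to A$ with $\pi\sigma=1$.
\end{lemma}
\begin{proof}
Let $\iota\colon Y\to A$ be the canonical truncation of $A$ to degrees at most $1$, so that $H^*(Y)=k\oplus V[-1]$. The unit of $A$ factors through $Y$. Let $\mu_r\colon Y^{\otimes r}\to A$ be the $r$-fold product of $\iota$.

For $r<p$, averaging over $\Sigma_r$ defines a summand $Y_r$ of $Y^{\otimes r}$, with cohomology $\bigoplus_{i\leq r}\Lambda^iV[-i]$. Since $\mu_r$ is symmetric, it is the projection to $Y_r$ followed by a map $\nu_r\colon Y_r\to A$. By Theorem~\ref{LS}, $\pi\nu_r$ is an isomorphism for $r=d$ and $r=d+1$. In particular, $\pi\mu_d$ is a split epimorphism. Define
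\[ \sigma=\nu_{d+1}(\pi\nu_{d+1})^{-1}.\]
Then $\pi\sigma=1$, and the identity
\begin{equation}\label{fix}
\sigma\pi\mu_r=\mu_r
\end{equation}
holds for $r=d+1$. Inserting units, we get it for all $r\leq d+1$. The case $r=0$ says that $\sigma$ is unital.

Write $m_A$ and $m_C$ for the products. We have
\[ \sigma\, m_C\,(\pi\iota\otimes 1)=m_A\,(\iota\otimes\sigma)\colon Y\otimes C\to A,\]
because, by \eqref{fix}, both sides become $\mu_{d+1}$ after precomposition with the split epimorphism $1\otimes\pi\mu_d$. Precomposing instead with $1\otimes\pi\mu_r$ proves \eqref{fix} for every $r$, by induction. The case $r=2d$ now reads
\[ \sigma\, m_C\,(\pi\mu_d\otimes\pi\mu_d)=m_A\,(\sigma\otimes\sigma)(\pi\mu_d\otimes\pi\mu_d),\]
and we may cancel the split epimorphism $\pi\mu_d\otimes\pi\mu_d$.
\end{proof}

Averaging is not available for the polynomial generators, since we need all of their powers. We use homotopy orbits instead. Put $X_j=(V^{\otimes j})_{h\Sigma_j}$, and let
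\[ \mathbb{X}=\bigoplus_{j\geq 0}X_j[-2j],\qquad \mathbf{S}=\bigoplus_{j\geq 0}S^jV[-2j].\]
Then $\mathbb{X}$ is the free $E_\infty$-algebra on $V[-2]$, and there is a canonical ring map $\epsilon\colon\mathbb{X}\to\mathbf{S}$.

\begin{lemma}\label{gap}
The map $1\otimes\epsilon\colon C\otimes\mathbb{X}\to C\otimes\mathbf{S}$ has a section $\ell$ which is a ring map and preserves the index $j$.
\end{lemma}
\begin{proof}
By Theorem~\ref{LS}, $k$ has an injective resolution of length $d$ in discrete $k\Gamma$-modules. The $K$-invariants of its terms are injective, hence projective, $kQ$-modules. So $C$ is represented by a complex of projectives in degrees $0,\dots,d$.

As a $k\Sigma_j$-module, $V^{\otimes j}$ is a permutation module whose stabilizers are products of symmetric groups. The mod $p$ homology of a symmetric group vanishes in degrees strictly between $0$ and $2p-3$; see~\cite{Nakaoka1,Nakaoka2}. Hence the fiber $F_j$ of $X_j\to S^jV$ has cohomology only in degrees at most $3-2p$. So $C\otimes F_j$ has cohomology only in degrees at most $d+3-2p$, and this number is negative.

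Let $P$ be a bounded complex of projectives in nonnegative degrees. There are then no nonzero maps in $\mathcal{D}$ from $P$ to $C\otimes F_j$ or to $C\otimes F_j[1]$, so
\begin{equation}\label{bij}
\Hom_{\mathcal{D}}(P,C\otimes X_j)\to\Hom_{\mathcal{D}}(P,C\otimes S^jV)
\end{equation}
is bijective. Taking $P=C\otimes S^jV$ gives a unique section $\ell_j$, and $\ell_0$ is the identity. Next take $P=(C\otimes S^iV)\otimes(C\otimes S^jV)$. The two maps $P\to C\otimes X_{i+j}$, obtained by multiplying before or after applying the sections, have the same image in $C\otimes S^{i+j}V$. They are equal by \eqref{bij}.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{hyp}. For every $a\geq 1$ and every $kQ$-module $M$ there is an isomorphism
\[ H^*(\Gamma/K^{p^a};M)\cong\bigoplus_{j\geq 0}H^{*-2j}(\Gamma;S^jV\otimes M),\]
natural in $M$. For $M=k$ it is an isomorphism of graded rings. Inflation to $\Gamma$ corresponds to the projection onto the summand $j=0$.
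\end{theorem}
\begin{proof}
The extension $Z_a\to\Gamma_{a+1}\to\Gamma_a$ has a class
\[ c\in H^2(\Gamma_a;V^*)=\Hom_{\mathcal{D}}(V[-2],A),\]
which induces $\tau_a$ on cohomology. By freeness it extends to a map of $E_\infty$-algebras $\tilde{c}\colon\mathbb{X}\to A$. The composite
\[ C\otimes\mathbf{S}\xrightarrow{\ \ell\ }C\otimes\mathbb{X}\xrightarrow{\ \sigma\otimes\tilde{c}\ }A\otimes A\xrightarrow{\ m_A\ }A\]
is a ring map. It induces a ring homomorphism $\Lambda V\otimes SV\to H^*(N_a)$, which is the identity on the exterior generators. Since $X_1=V$, it is $\tau_a$ on the polynomial generators. By Proposition~\ref{kernel} it is bijective. Thus $C\otimes\mathbf{S}\cong A$ as commutative monoids in $\mathcal{D}$. Now tensor with $M$ and apply \eqref{hyper}, noting that only finitely many $j$ contribute in each degree.

Finally, $\Gamma\to\Gamma_a$ lifts to $\Gamma_{a+1}$, so $\pi c=0$. Hence $\pi\tilde{c}$ vanishes on the summands with $j>0$, which proves the last claim.
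\end{proof}

\begin{corollary}\label{schemes}
Let $G$ be a smooth affine group scheme over $\Z_p$ of relative dimension $d<p-1$, and let $\g$ be the Lie algebra of its special fiber. Suppose that $G(\Z_p)$ has no element of order $p$; this is automatic if $G$ is split reductive. Then for every $n\geq 2$ there is an isomorphism of graded rings
\[ H^*(G(\Z/p^n))\cong\bigoplus_{j\geq 0}H^{*-2j}(G(\Z_p);S^j\g^*).\]
The $(d+1)$st power of the nilradical is zero, and the quotient by the nilradical is the ring of invariants $(S\g^*)^{G(\Fp)}$.
\end{corollary}
\begin{proof}
Let $K$ be the kernel of $G(\Z_p)\to G(\Fp)$. It is a standard group, so it is uniform, and $K^{p^{n-1}}$ is the kernel of reduction modulo $p^n$; see~\cite[Theorem~8.31]{DDMS} and its proof. Moreover $K/K^p=\g$ with the adjoint action, and the reduction maps are surjective by smoothness. So Theorem~\ref{main} applies. The terms $H^i(G(\Z_p);S\g^*)$ with $i>0$ form an ideal whose $(d+1)$st power vanishes, and the quotient is the stated integral domain.

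If $G$ is split reductive, an element of order $p$ acts trivially on the Lie algebra over $\mathbb{Q}_p$, since $d<p-1$. It is therefore central, and so lies in a split torus. This is impossible, because $\mathbb{Q}_p^{\times}$ has no element of order $p$.
\end{proof}

\section{Cohomology computations.}

\subsection{The cohomology of $GL_m(\Z/p^n)$ in a range.}

Let $c_1,\dots,c_m\in S(\mathfrak{gl}_m^*)$ be the coefficients of the characteristic polynomial. They freely generate the invariants of the algebraic group $GL_m$.

\begin{theorem}\label{GLm}
Suppose $p>m^2+1$ and $n\geq 2$. There is a homomorphism of graded rings
\[ H^*(GL_m(\Z_p))\otimes k[c_1,\dots,c_m]\to H^*(GL_m(\Z/p^n)),\qquad |c_i|=2i,\]
which is bijective in degrees less than $2(p-m)$.
\end{theorem}

By~\cite{DL}, for $p>m+1$ the ring $H^*(GL_m(\Z_p))$ is exterior on generators of degrees $1,3,\dots,2m-1$. We do not use this in the proof.

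\begin{proof}
By Corollary~\ref{schemes}, it suffices to show that the inclusion of the $GL_m$-invariants into $M=S^j(\mathfrak{gl}_m^*)$ induces an isomorphism on $H^*(GL_m(\Z_p);-)$ when $j\leq p-m-1$. The weights of $M$ have coordinates in $[-j,j]$, with sum zero.

We use the Capelli elements $z_1,\dots,z_m$ of the enveloping algebra $U(\mathfrak{gl}_m)$; see~\cite{HU}. They are defined over $\Z$ and invariant under conjugation. Modulo $U(\mathfrak{gl}_m)\n$, the element $z_r$ equals the $r$th elementary symmetric function $\gamma_r$ of the elements $E_{ii}+m-i$. For a weight $\lambda$, let $\chi(\lambda)$ be the multiset of residues of the integers $\lambda_i+m-i$ modulo $p$. On the simple module $L$ of highest weight $\lambda$, the $z_r$ act by the elementary symmetric functions of $\chi(\lambda)$.

If $L$ is a nontrivial composition factor of $M$, then $1\leq\lambda_1\leq j$. So $\lambda_1+m-1$ lies in $[m,p-2]$, and
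\begin{equation}\label{chi}
\chi(\lambda)\text{ has a member outside }\{0,1,\dots,m-1\}.
\end{equation}
Taking generalized eigenspaces of the $z_r$, we get $M=M'\oplus M''$, where all composition factors of $M'$ are trivial and none of $M''$ is. All weights of $M'$ are zero, so $M'$ is the space of invariants. It remains to prove that $H^*(GL_m(\Z_p);L)=0$ for each nontrivial composition factor $L$.

Let $T$ be the diagonal torus. Restriction embeds this cohomology in $H^*(I_1;L)^{T(\Fp)}$. Filter $L$ by the heights of its weights. Then $\gr L$ is $L$ with its usual action of $\n$ and with trivial action of $\mathfrak{a}$. By Theorem~\ref{lazard ss}, it is enough to show that
\[ H^*(\mathfrak{l};L)=H^*(\n;\Lambda\mathfrak{a}^*\otimes L)\]
has no $T(\Fp)$-invariants. The coordinates of its weights have absolute value at most $m-1+j<p-1$, so an invariant must have weight zero. Each weight of $\Lambda\mathfrak{a}^*$ is a sum $\mu$ of distinct positive roots. Filtering $\Lambda\mathfrak{a}^*$ by heights, we reduce to showing that no such $-\mu$ is a weight of $H^*(\n;L)$.

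For this we recall the argument of Casselman and Osborne~\cite{CO}, which is valid over any field. Both $z_r$ and $\gamma_r$ act on the $\delta$-functor $H^*(\n;-)$ on $U(\mathfrak{gl}_m)$-modules, and the actions agree on $H^0$. This $\delta$-functor is universal, since $U(\mathfrak{gl}_m)$ is free over $U(\n)$. So the actions agree in all degrees. If $-\mu$ were a weight of $H^*(\n;L)$, we would therefore have $\chi(-\mu)=\chi(\lambda)$. But $1-i\leq\mu_i\leq m-i$, so $0\leq-\mu_i+m-i\leq m-1$ for every $i$. This contradicts \eqref{chi}.
\end{proof}

\subsection{The Iwahori subgroup in rank one, and the symmetric powers of the adjoint representation.}

From here to the end of the section, $\Gamma$ is either $SL_2(\Z_p)/\{\pm1\}$ or $PGL_2(\Z_p)$. Dividing by $\pm 1$ does not affect mod $p$ cohomology. The two groups have the same congruence kernel $K$, and $V$ is the three-dimensional adjoint representation. It is self-dual with trivial determinant, so $\Lambda^2V\cong V$ and $\Lambda^3V\cong k$.

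Let $B=U\rtimes T$ be the upper triangular subgroup of $Q$, with $U$ of order $p$, and let $T'\subset Q$ be a nonsplit torus. Their orders $e=|T|$ and $e'=|T'|$ are
\[ (e,e')=\begin{cases}\left(\frac{p-1}{2},\frac{p+1}{2}\right)&\text{for }SL_2,\\ (p-1,p+1)&\text{for }PGL_2.\end{cases}\]
For a $kB$-module $M$ and $i\in\Z/e$, let $M_i$ be the subspace of \emph{weight} $i$, on which $T$ acts by the $i$th power of the positive root. We have $kU=k[X]/X^p$, where $X$ is the truncated logarithm of a generator of $U$. The operator $X$ raises weights by one. Let $I\subset\Gamma$ be the preimage of $B$.

\begin{prop}\label{iwahori}
Suppose $p\geq 5$. Let $M$ be a finite-dimensional $kB$-module, and let $h^i=\dim H^i(I;M)$. Then $h^i=0$ for $i>3$, and
\begin{align*}
h^0&=\dim(\ker X)_0,\\
h^3&=\dim M_0-\dim M_{-1}+\dim(\ker X)_{-1},\\
h^1-h^0=h^2-h^3&=\dim M_1-\dim M_0+\dim(\ker X^2)_{-1}.
\end{align*}
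The same formulas, with the weight subscripts deleted, hold for the preimage of $U$ in place of $I$.
\end{prop}
\begin{proof}
We first work with $PGL_2$, so that weights lie in $\Z/(p-1)$. The preimage of $U$ is isomorphic to $I'=I_1\cap SL_2(\Z_p)$. Its Lie algebra in Theorem~\ref{lazard ss} is the Heisenberg algebra generated by $E_{12}$ and $pE_{21}$. The cohomology of that Lie algebra has dimensions $1,2,2,1$, with weights
\begin{equation}\label{weights}
0;\qquad 1,-1;\qquad 1,-1;\qquad 0.
\end{equation}
The two off-diagonal entries give independent homomorphisms $I'\to k$. Also $H^3(I')\neq 0$, since $I'$ is a pro-$p$ group of cohomological dimension $3$. Comparing Euler characteristics, we see that the spectral sequence collapses. So \eqref{weights} lists the weights of $H_*(I')$.

Let $P_3\to P_2\to P_1\to P_0$ be the $K$-coinvariants of a minimal projective resolution of $k$ over $k[[I]]$. Each $P_i$ is a free $k[X]/X^p$-module on generators of the weights \eqref{weights}, and the entries of the differentials $d_i\colon P_i\to P_{i-1}$ are divisible by $X$. The homology of $P_\bullet$ is $H_*(K)$, of dimensions $1,3,3,1$. Hence the image of $d_1$ is $XP_0$, and the ranks over $k$ of $d_2$ and $d_3$ are $p-2$ and $p-1$.

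Homogeneous row and column operations bring $d_2$ to the form $\operatorname{diag}(X^b,X^{b'})$, with $b\leq b'\leq p$. Its rank gives $b+b'=p+2$. Its cokernel surjects onto $XP_0$, so $b'\geq p-1$ and $b\leq 3$. All generators of $P_1$ and $P_2$ have odd weight, so $b$ is even. Therefore $(b,b')=(2,p)$.

The generator of the free summand of the cokernel must map to a generator of $XP_0$, because $p-1>2$. It therefore has weight $1$. So the only nonzero entry of $d_2$ sends the generator of weight $1$ to $X^2$ times the generator of weight $-1$. Finally, the rank of $d_3$ shows that one of its entries is $X$ times a unit. By weights, this is the coefficient of the generator of weight $-1$.

In each case of the proposition, the cohomology is computed by equivariant maps from $P_\bullet$ to $M$. These form a complex
\[ M_0\to M_1\oplus M_{-1}\to M_1\oplus M_{-1}\to M_0.\]
The first map has kernel $(\ker X)_0$, the second has the same rank as $X^2\colon M_{-1}\to M_1$, and the third has image $XM_{-1}$. The formulas follow.
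\end{proof}

We record polynomial degree by a variable $s$, and weight by a variable $q$ with $q^e=1$. The series of $SV$ is
\[ F=\frac{1}{(1-s)(1-sq)(1-sq^{-1})}.\]
The Jordan blocks in the next lemma are known from Almkvist and Fossum~\cite{AF}; we also need their weights.

\begin{lemma}\label{blocks}
For the action of $X$ on $SV$, the series of $\ker X$ and of $\ker X/(\ker X\cap\operatorname{im}X)$ are, respectively,
\[ Z=\frac{1+s^p}{(1-sq)(1-s^2)(1-s^pq^{-1})},\qquad Z'=\frac{1-s^{p-1}}{(1-s^2)(1-s^pq^{-1})}.\]
\end{lemma}
\begin{proof}
Choose a basis $x,y,z$ of $V$, of weights $1,0,-1$, on which $b\in\Fp\cong U$ acts by
\[ x\mapsto x,\qquad y\mapsto y+bx,\qquad z\mapsto z+2by+b^2x.\]
The polynomial $\Delta=y^2-xz$ is invariant. The polynomial
\[ w=\prod_{b\in\Fp}(z+2by+b^2x)\]
is $U$-invariant, has weight $-1$, and is monic of degree $p$ in $z$. Hence $SV=k[w]\otimes R$ as a $kB$-module, where $R=\bigoplus R^j$ consists of the polynomials of degree less than $p$ in $z$.

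Suppose $j<p$. Then $R^j=S^jV$ is a summand of $V^{\otimes j}$, so it is a tilting module for $SL_2$. Its character is $\sum_{0\leq i\leq j/2}\chi_{2j-4i}$, where $\chi_r$ is the Weyl character of dimension $r+1$. We use the following standard facts~\cite[II.E]{Jantzen}. Tilting modules are determined by their characters. For $r<p$, the indecomposable one of highest weight $r$ has character $\chi_r$, and it is a single Jordan block for $U$. For $p\leq r\leq 2p-2$ it has character $\chi_r+\chi_{2p-2-r}$, and it is a summand of a tensor product with the Steinberg module, hence free of rank two over $kU$.

It follows that $R^j$ has $\lfloor j/2\rfloor+1$ Jordan blocks. So the elements $x^{j-2i}\Delta^i$ form a basis of the kernel of $X$ on $R^j$. A block of size one occurs exactly when $\chi_0$ occurs and $\chi_{2p-2}$ does not, that is, when $j$ is even and $j\leq p-3$. It is then spanned by $\Delta^{j/2}$, of weight zero. When $j=p-1$, every $\chi_r$ with $r<p-1$ is paired with $\chi_{2p-2-r}$, so $R^{p-1}$ is free over $kU$.

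For $j\geq p$, the quotient $R^j/xR^{j-1}$ has basis $y^{j-i}z^i$ with $0\leq i<p$. It is free of rank one over $kU$, with socle spanned by $y^j$, of weight zero. By induction $R^j$ is free, and the weight series of its socle is $1$ plus $q$ times that of $R^{j-1}$. The series $Z_R$ of the kernel of $X$ on $R$ therefore satisfies
\[ (1-sq)Z_R=\sum_{j<p,\ j\text{ even}}s^j+\sum_{j\geq p}s^j=\frac{1+s^p}{1-s^2}.\]
Tensoring with $k[w]$ gives both formulas.
\end{proof}

To pass from $I$ to $\Gamma$ we use the decomposition $k[Q/B]=k\oplus\mathrm{St}$, in which the Steinberg module $\mathrm{St}$ is projective. This is the simplest case of the method of~\cite{Webb}.

\begin{lemma}\label{steinberg}
For every finite-dimensional $kQ$-module $M$,
\[ \dim(\mathrm{St}\otimes M)^Q=\tfrac12\left(\dim M^T-\dim M^{T'}\right).\]
\end{lemma}
\begin{proof}
Since $\mathrm{St}\otimes M$ is projective, the left side is the sum of its Brauer character over the $p$-regular elements, divided by $|Q|$. A nontrivial $p$-regular element fixes a unique pair of points of the projective line over $\overline{k}$. There are $p(p+1)/2$ pairs of rational points, with pointwise stabilizers conjugate to $T$. There are $p(p-1)/2$ pairs of conjugate points, with pointwise stabilizers conjugate to $T'$. The character of $\mathrm{St}$ is $1$ in the first case, $-1$ in the second, and $p$ at the identity. The sum is thus
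\[ p\dim M+\tfrac{p(p+1)}{2}\left(e\dim M^T-\dim M\right)-\tfrac{p(p-1)}{2}\left(e'\dim M^{T'}-\dim M\right).\]
Now use $|Q|=p(p+1)e=p(p-1)e'$.
\end{proof}

\subsection{The cohomology of $SL_2(\Z/p^n)$, $PGL_2(\Z/p^n)$ and $GL_2(\Z/p^n)$.}

Put
\[ u=\frac{s^e}{1-s^e},\qquad v=\frac{s^{pe}}{1-s^{pe}},\qquad \delta=(1-s^2)(1-s^{p+1}),\]
and let $H_i(s)=\sum_j\dim H^i(\Gamma;S^jV)\,s^j$.

\begin{prop}\label{series}
Suppose $p\geq 5$. Then $H_1=H_0+E$ and $H_2=H_3+E$, where
\begin{align*}
\delta H_0&=1+(1+s^p)v,\\
\delta E&=-1+2s^p+s^{p+1}+(s^{-1}-s)u+s^{p-1}(1+s)^2v,\\
\delta H_3&=1-s^{p+1}+s^{2p}+s^{p-1}(1-s^2)u+s^p(1+s^p)v.
\end{align*}
The formula for $H_0$ also holds when $p=3$.
\end{prop}

For $SL_2$, the ring of invariants whose series is $H_0$ goes back to Dickson; see~\cite{HS}.

\begin{proof}
By Shapiro's lemma and the projectivity of $\mathrm{St}$,
\begin{equation}\label{shapiro}
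H^i(I;S^jV)\cong H^i(\Gamma;S^jV)\oplus(\mathrm{St}\otimes\Lambda^iV\otimes S^jV)^Q.
\end{equation}
We compute the series of the left side and of the last summand.

Treating $q$ as an indeterminate, write $[\,\cdot\,]_i$ for the sum of the coefficients of $q^r$ over all $r\equiv i$ modulo $e$. The coefficient of $q^r$ in $F$ is $s^{|r|}/((1-s)(1-s^2))$. Hence
\begin{equation}\label{F}
[F]_0=\frac{1+2u}{(1-s)(1-s^2)},\qquad [F]_{\pm1}=\frac{s+(s+s^{-1})u}{(1-s)(1-s^2)}.
\end{equation}
After extending scalars, the same formulas describe the weight spaces for $T'$, with $u$ replaced by $u'=s^{e'}/(1-s^{e'})$. By Lemma~\ref{steinberg}, the series of the last summand of \eqref{shapiro} is $\Sigma$ for $i=0,3$, and is $(s^{-1}+1+s)\Sigma$ for $i=1,2$, where
\[ \Sigma=\frac{u-u'}{(1-s)(1-s^2)}=\frac{s^p+(1+s^p)u}{\delta}.\]
The second equality follows on substituting either of the two values of $(e,e')$.

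The coefficient of $q^r$ in $1/((1-sq)(1-s^pq^{-1}))$ is $s^r/(1-s^{p+1})$ for $r\geq 0$, and is $s^{-pr}/(1-s^{p+1})$ for $r\leq 0$. Lemma~\ref{blocks} and \eqref{F} therefore give
\begin{align*}
\delta[Z]_0&=(1+s^p)(1+u+v),\\
\delta[Z]_{-1}&=(1+s^p)\left(s^{-1}u+s^p(1+v)\right),\\
\delta[Z']_0&=(1-s^{p-1})(1-s^{p+1})(1+v),\\
\delta\left([F]_0-[F]_{\pm1}\right)&=(1-s^{p+1})\left(1-(s^{-1}-1)u\right).
\end{align*}
The operator $X$ maps $\ker X^2$ onto $\ker X\cap\operatorname{im}X$, with kernel $\ker X$. So the series of $(\ker X^2)_{-1}$ is $[Z]_{-1}+[Z]_0-[Z']_0$. Proposition~\ref{iwahori} and \eqref{shapiro} now yield
\begin{align*}
H_0&=[Z]_0-\Sigma,\\
H_3&=[F]_0-[F]_{-1}+[Z]_{-1}-\Sigma,\\
H_1-H_0=H_2-H_3&=[F]_1-[F]_0+[Z]_{-1}+[Z]_0-[Z']_0-(s+s^{-1})\Sigma.
\end{align*}
Collecting the coefficients of $1$, $u$ and $v$ gives the stated formulas. The computation of $H_0$ used only that $H^0(I;M)=(\ker X)_0$, which is also true for $p=3$.
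\end{proof}

\begin{theorem}\label{rank one}
Suppose $p\geq 5$ and $n\geq 2$, and let $f_0,f_1,f_2$ be as in \eqref{fs}.
\begin{enumerate}
\item The Poincar\'e series of $H^*(SL_2(\Z/p^n))$ and of $H^*(PGL_2(\Z/p^n))$ are
\[ \frac{1+t}{(1-t^4)(1-t^{2p+2})}\left(f_0+f_1\frac{t^{2e}}{1-t^{2e}}+f_2\frac{t^{2pe}}{1-t^{2pe}}\right),\]
with $e=(p-1)/2$ and $e=p-1$, respectively.
\item The series for $GL_2(\Z/p^n)$ is that for $PGL_2(\Z/p^n)$ divided by $1-t$.
\item The series for a Sylow $p$-subgroup of $SL_2(\Z/p^n)$ is
\[ \frac{(1+t)^3(1+t^{2p})}{(1-t^2)(1-t^4)(1-t^{2p})}-\frac{(t+t^2)(1-t^{2p-2})}{(1-t^4)(1-t^{2p})}.\]
\end{enumerate}
In each case the graded cohomology ring is independent of $n$.
\end{theorem}
\begin{proof}
Here $d=3$, and $\Gamma$ embeds in $GL_3(\Z_p)$, so \eqref{hyp} holds. By Theorem~\ref{main}, the series in (1) is
\[ \sum_{i=0}^3t^iH_i(t^2)=(1+t)\left(H_0(t^2)+tE(t^2)+t^2H_3(t^2)\right),\]
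and we substitute the formulas of Proposition~\ref{series}.

The group $GL_2(\Z/p^n)$ is the product of two subgroups: the scalars congruent to $1$ modulo $p$, and the matrices whose determinant has order dividing $p-1$. The first is cyclic of order $p^{n-1}$. The second is a central extension of $PGL_2(\Z/p^n)$ by a group of order $p-1$. This proves (2).

For (3), apply Theorem~\ref{main} to the preimage of $U$ in $\Gamma$. By Proposition~\ref{iwahori} and Lemma~\ref{blocks}, its cohomology with coefficients in $SV$ has series $Z$, $3Z-Z'$, $3Z-Z'$ and $Z$ in degrees $0,1,2,3$, where we set $q=1$.

The independence of $n$ follows from the ring isomorphism of Theorem~\ref{main} and the K\"unneth formula.
\end{proof}

When $p=3$, both parts of \eqref{hyp} fail. However, $V$ is then projective, and a direct argument is available.

\begin{theorem}\label{three}
Suppose $p=3$ and $n\geq 2$. The Poincar\'e series of $H^*(SL_2(\Z/3^n))$ and of $H^*(PGL_2(\Z/3^n))$ are
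\[ (1+t^3)\left(\frac{1+t^{6e+6}}{(1-t^4)(1-t^8)(1-t^{6e})}+\theta_e\right)+\frac{(t^3+t^4)(1+t^{4e-2})}{(1-t^4)^2(1-t^{4e})},\]
with $e=1$ and $e=2$, respectively, where
\[ \theta_1=\frac{t}{(1-t)(1-t^6)},\qquad \theta_2=\frac{t^3+t^4+t^7+t^8}{(1-t^4)(1-t^{12})}.\]
The series for $GL_2(\Z/3^n)$ is that for $PGL_2(\Z/3^n)$ divided by $1-t$.
\end{theorem}
\begin{proof}
By Proposition~\ref{kernel}, the spectral sequence of reduction modulo $3$ has $E_2=H^*(Q;\Lambda V\otimes SV)$. We claim that it collapses. Restriction to $U$ is injective on $E_2$, so it suffices to prove this for the extension restricted to $U$.

The $U$-orbit of $z$ is a basis of $V$, and the only monomials in this basis fixed by $U$ are the powers of $w$. Let $\omega$ span $\Lambda^3V$. Then $\Lambda V\otimes SV$ is the direct sum of a free $kU$-module and the trivial module $\Lambda(\omega)\otimes k[w]$, where $|\omega|=3$ and $|w|=6$. So $E_2$ is generated as a ring by $H^*(U)$, by $\omega$ and $w$, and by the image of the norm map in $E_2^{0,*}$. That image consists of restrictions of transfers, hence of permanent cycles. In positive columns, $E_2$ vanishes outside the rows divisible by $3$.

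The extension splits, because $SL_2(\Z)$ has an element of order $3$. So no nonzero differential enters the bottom row. The only possible nonzero differential on a generator is therefore $d_4(w)\in H^4(U)\omega$. Conjugation by $\operatorname{diag}(1,-1)$ acts on the spectral sequence, negates $w$, and fixes $\omega$ and $H^4(U)$. Hence $d_4(w)=0$, and the claim follows.

Since $\mathrm{St}$ is projective, the positive columns for $Q$ agree with those for $B$. They are thus the $T$-invariants of $H^{>0}(U)\otimes\Lambda(\omega)\otimes k[w]$. The element $\operatorname{diag}(1,-1)$ acts on $H^i(U)$ by $(-1)^{\lceil i/2\rceil}$, so these columns contribute $(1+t^3)\theta_e$.

The column $E_2^{0,*}$ contributes $(1+t^3)H_0(t^2)+(t+t^2)W(t^2)$. Here $H_0$ is given by Proposition~\ref{series}, and $W$ is the series of $(V\otimes SV)^Q$. Since $V\otimes S^jV$ is projective, $W$ is given by Molien's formula, summed over the $3$-regular elements. For $Q=A_4$ and $Q=\Sigma_4$ this gives
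\begin{gather*}
\frac{1}{12}\left(\frac{3}{(1-s)^3}-\frac{3}{(1-s)(1+s)^2}\right),\\
\frac{1}{24}\left(\frac{3}{(1-s)^3}-\frac{9}{(1-s)(1+s)^2}+\frac{6}{(1-s)(1+s^2)}\right),
\end{gather*}
respectively. In both cases $W=s(1+s^{2e-1})/((1-s^2)^2(1-s^{2e}))$. Adding the contributions gives the formula. The argument for $GL_2$ in Theorem~\ref{rank one} applies unchanged.
\end{proof}

\section{Topological consequences.}

The Poincar\'e series determines the number of cyclic summands in the $p$-primary integral homology of the classifying space, in every degree. We record the pattern in low degrees. The case of degree $2$ is contained in~\cite{Beyl}.

\begin{corollary}
Suppose $p\geq 5$ and $n\geq 2$. For $i>0$, let $r_i$ be the number of cyclic summands of the $p$-primary part of $H_i(BSL_2(\Z/p^n);\Z)$.
\begin{enumerate}
\item If $i$ is even and $i\leq 2p$, then $r_i=0$. Moreover $r_{2p+2}=1$.
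\item If $i$ is odd and $i<p-2$, then $r_i$ is $1$ for $i\equiv 3$ modulo $4$, and is $0$ otherwise. For $i=p-2$ it is one more than this rule predicts.
\end{enumerate}
\end{corollary}
\begin{proof}
By the universal coefficient theorem, the Poincar\'e series is $1+(1+t)\sum r_it^i$. Comparing with the proof of Theorem~\ref{rank one}, and separating even and odd degrees, we get
\[ \sum_{j\geq 1}r_{2j}s^j=H_0+sH_3-\frac{1}{1-s},\qquad \sum_{j\geq 0}r_{2j+1}s^j=E+\frac{1}{1-s}.\]
Here $e=(p-1)/2\geq 2$. By Proposition~\ref{series}, the first series is congruent to $s^{p+1}$ modulo $s^{p+2}$. The second is congruent to $s/(1-s^2)+s^{e-1}$ modulo $s^e$.
\end{proof}

Theorem~\ref{main} does not require the group to be split. Let $\mathcal{O}$ be the maximal order of the division algebra of invariant $1/h$ over $\mathbb{Q}_p$, so that $\mathcal{O}^{\times}$ is the Morava stabilizer group of height $h$. Let $M_*$ be the quotient of the coefficient ring of Morava $E$-theory by its maximal homogeneous ideal. The group $\mathcal{O}^{\times}$ acts on $M_*$ through $\mathbb{F}_{p^h}^{\times}$, and $H^*(\mathcal{O}^{\times};M_*)$ is the basic input to the chromatic spectral sequence at height $h$; see chapter~6 of~\cite{Ravenel}.

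\begin{corollary}
Suppose $p>h^2+1$. For every $n\geq 2$,
\[ H^*((\mathcal{O}/p^n)^{\times};M_*)\cong\bigoplus_{j\geq 0}H^{*-2j}\left(\mathcal{O}^{\times};S^j((\mathcal{O}/p)^*)\otimes M_*\right).\]
In particular, inflation from the finite group $(\mathcal{O}/p^2)^{\times}$ is a split surjection onto $H^*(\mathcal{O}^{\times};M_*)$.
\end{corollary}
\begin{proof}
The group $\mathcal{O}^{\times}$ embeds in $GL_{h^2}(\Z_p)$, so it has no element of order $p$. Its subgroup $K=1+p\mathcal{O}$ is uniform of dimension $h^2$ and acts trivially on $M_*$. Also $K^{p^{n-1}}=1+p^n\mathcal{O}$, and $K/K^p=\mathcal{O}/p$ with the conjugation action. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
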